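# SAMPLING ATTRACTORS WITH VANISHING NOISE: THE THRESHOLD FOR THE GUMBEL LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the closest approach to a point $z$ of an orbit of length $n$ perturbed by noise of size $\varepsilon$, when $\varepsilon$ may vanish as $n$ grows. For hyperbolic attractors with additive noise, we express the affine scaling of the maxima through the unperturbed SRB measure $\mu$, and we prove the Gumbel law with an error bound uniform in the noise. At every point of an area contracting hyperbolic attractor on a surface, the law holds with this scaling if and only if $n\mu(B(z,\varepsilon))\to\infty$. Above the threshold the scaling reveals the local dimension of $\mu$; below it the maxima reach a plateau. We obtain corresponding results at typical points for Lozi maps with additive noise, and for Hénon and Lozi maps with observational noise.

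## 1. Introduction

The local geometry of an attractor governs how closely an orbit approaches a given point, and Extreme Value Theory turns this into a method of measurement. Given a trajectory $(x_k)$ in dimension $d$ and a point $z$, one sets
$$Y_k=-\log|x_k-z|,\qquad M_n=\max\{Y_1,\dots,Y_n\},$$
and looks for constants such that $\mathbb P(a_n(M_n-b_n)\le y)\to\exp(-e^{-y})$. For a singular invariant measure $\mu$, finding them requires very precise information on small balls.

Faranda, Freitas, Guiraud and Vaienti [FFGV1] avoided this difficulty with noise. For additive noise, uniform on a cube of side $2\varepsilon$, with stationary measure $\mu_\varepsilon$, their Proposition 2 gives
$$a_n=d,\qquad b_n=\frac1d\log\frac{nK_d\,\mu_\varepsilon(f^{-1}Q(z,\varepsilon))}{(2\varepsilon)^d}.\tag{1.1}$$
Here $Q(z,\varepsilon)$ is the noise cube centred at $z$, and $K_d$ is the volume of the unit ball. For observational noise, $\mu(Q(z,\varepsilon))$ takes the place of $\mu_\varepsilon(f^{-1}Q(z,\varepsilon))$; see also [FV]. Extreme value laws under noise are proved for various systems in [AFV, FV, FFGV2, AA], and recently in [GC, MG].

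In these theorems the noise is fixed while $n\to\infty$. A dimension, however, only appears as $\varepsilon\to0$, and simulations [FFLTV, FFGV1] show that the formulas break down when $\varepsilon$ is too small for the given $n$. Moreover, (1.1) contains the unknown measure $\mu_\varepsilon$. To our knowledge, neither the range of validity in $(n,\varepsilon)$ nor the relation of (1.1) to $\mu$ has been determined.

Our main results, Propositions 2 and 3, answer both questions for hyperbolic attractors in any dimension. At every point where $\mu$ is doubling, periodic points included,
$$b_n=\frac1d\log\frac{nK_d\,\mathbb E\,\mu(Q(z-\varepsilon\zeta_z,\varepsilon))}{(2\varepsilon)^d}+O(\varepsilon^\alpha),$$
$$\sup_y\Big|\mathbb P\big(d(M_n-b_n)\le y\big)-e^{-e^{-y}}\Big|\le \frac{C}{\big(n\mu(B(z,\varepsilon))\big)^{1/d}},$$
for all $n$ and all small $\varepsilon$. Here $\alpha>0$, and $\zeta_z$ is an explicit bounded random vector in the stable space. At the other points both errors are multiplied by a doubling ratio. For area contracting attractors on surfaces, the condition $n\mu(B(z,\varepsilon))\to\infty$ is also necessary.

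It was expected in [FFGV1] that, with additive noise, $b_n$ only sees the ambient dimension, because $\mu_\varepsilon$ has a density. We find that it sees the dimension of $\mu$, as it does with observational noise. Proposition 5 proves the linear regime and the plateau seen in Figure 1 of that paper, for hyperbolic attractors and for a range of Lozi maps.

These formulas rest on pointwise asymptotics for the stationary density, which refine the weak convergence $\mu_\varepsilon\to\mu$ [K]. They give a pointwise form of the scaling law conjectured, and checked in examples, by Ott, Yorke and Yorke [OYY]. Linearised noise around periodic orbits was used to approximate stationary densities in [HLC]. Our tool is a shadowing map whose Jacobian is close to one. Shadowing is classical in stochastic stability [K], and the splitting of the perturbation is the one of linear response theory [R].

Section 5 treats Lozi maps with additive noise, and Section 7 treats observational noise. We do not treat Hénon maps with additive noise. The parameters simulated in [FFGV1] also lie outside the ranges where we can cite the required mixing properties.

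## 2. Random dynamical systems

The phase space is $\mathbb R^d$ or $\mathbb T^d$, $d\ge2$, with Lebesgue measure $m$. Balls $B(z,r)$ are open, and $Q(z,r)$ is the closed cube of centre $z$ and side $2r$. The constants $C,c>0$ and $\alpha,\lambda\in(0,1)$ depend only on the system and may change from line to line. The noise level $\varepsilon$ is always small.

We will use the following covering inequality. For a probability $\mu$, a Borel set $E$ and fixed $c_0,c_1>0$,
$$\int\frac{\mu(E\cap B(z,c_1\varepsilon))}{\mu(B(z,c_0\varepsilon))}\,d\mu(z)\le C\mu(E).\tag{2.1}$$
To see it, apply Fubini's theorem and cover $B(x,c_1\varepsilon)$ by boundedly many sets of diameter less than $c_0\varepsilon$. On each of them the integral of $1/\mu(B(z,c_0\varepsilon))$ is at most one.

### 2.1 Random transformations

Let $U$ be a bounded open set and $f$ a bi-Lipschitz map on a neighbourhood of $\overline U$, with $f(\overline U)\subset U$. Put $\Lambda=\bigcap_k f^k(\overline U)$. Additive noise defines the Markov chain on $U$
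$$x_{k+1}=f(x_k)+\varepsilon\xi_{k+1},$$
where the $\xi_k$ are independent and uniform on $[-1,1]^d$. Its kernel is $P$, and its law started at $x$ is $\mathbb P_x$. A stationary measure $\mu_\varepsilon$ has the density
$$h_\varepsilon(z)=(2\varepsilon)^{-d}\mu_\varepsilon(f^{-1}Q(z,\varepsilon)),\tag{2.2}$$
and we use this version at every point. We write $\mathbb P$ for the stationary law.

The unperturbed maps of Sections 4 and 5 converge to their SRB measure $\mu$ in the following sense. For Lipschitz functions $\rho,\phi$, with $\rho$ supported in $U$,
$$\Big|\int\rho\,\phi\circ f^k\,dm-\int\rho\,dm\int\phi\,d\mu\Big|\le C\lambda^k\|\rho\|_{\rm Lip}\|\phi\|_{\rm Lip}.\tag{2.3}$$

### 2.2 Observational noise

Here $x$ is distributed according to an invariant probability $\mu$, and $x_k=f^kx+\varepsilon\xi_k$. The $\xi_k$ are independent of each other and of $x$. They have a Lipschitz density $g$, supported in the unit ball, with $g(0)>0$. Each $x_k$ has the density
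$$h_\varepsilon(z)=\varepsilon^{-d}\int g\big((z-x)/\varepsilon\big)\,d\mu(x).$$

## 3. Level sets for the EVL

For both kinds of noise, and $h_\varepsilon(z)>0$, we set
$$b_n=\frac1d\log\big(nK_dh_\varepsilon(z)\big),\qquad \Delta(z,\varepsilon,n)=\sup_y\Big|\mathbb P\big(d(M_n-b_n)\le y\big)-e^{-e^{-y}}\Big|.$$
For additive noise this is (1.1). Until Section 7 the noise is additive. We use two conditions, uniform in $\varepsilon$, in place of the usual $D_2$ and $D'$. The norm below is total variation.

**Condition (Mix).** There is $T_\varepsilon\le C|\log\varepsilon|$ such that $\|P^{T_\varepsilon}(x,\cdot)-P^{T_\varepsilon}(x',\cdot)\|\le C\varepsilon^\alpha$ for all $x,x'\in U$.

**Condition (Ret).** For all $x\in U$, all $z$ and $k\ge1$, we have $\mathbb P_x\big(f(x_{k-1})\in Q(z,2\varepsilon)\big)\le C(\lambda^k+\varepsilon^\alpha)$.

Under (Mix) there is a unique stationary measure, and $\|P^k(x,\cdot)-\mu_\varepsilon\|\le(C\varepsilon^\alpha)^{\lfloor k/T_\varepsilon\rfloor}$.

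**Lemma 1.** *There is $R\ge3\sqrt d$ such that, for all $z$ and $0\le\theta\le1$,*
$$\mu_\varepsilon\Big(f^{-1}\big(Q(z,(1+\theta)\varepsilon)\setminus Q(z,(1-\theta)\varepsilon)\big)\Big)\le C\theta\,\mu_\varepsilon(B(z,R\varepsilon)).$$
*In particular, $|h_\varepsilon(z')-h_\varepsilon(z)|\le C\varepsilon^{-d-1}|z'-z|\,\mu_\varepsilon(B(z,R\varepsilon))$ when $|z'-z|\le\varepsilon$.*

*Proof:* The density of $f_*\mu_\varepsilon$ at $f(w)$ is at most $Ch_\varepsilon(w)$. If $f(x_0)\in Q(w,\varepsilon)$, then $x_2\in B(f(w),C\varepsilon)$. By (2.2) and stationarity, the density of $f_*\mu_\varepsilon$ on $Q(z,2\varepsilon)$ is therefore at most $C\varepsilon^{-d}\mu_\varepsilon(B(z,R\varepsilon))$. Integrate over the shell. The second claim follows from (2.2) with $\theta=|z'-z|/\varepsilon$. $\square$

We introduce the expected number of visits to the noise cube, and a measure of irregularity:
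$$V=n\,\mu_\varepsilon(f^{-1}Q(z,\varepsilon)),\qquad \kappa=\frac{\mu_\varepsilon(B(z,R\varepsilon))}{\mu_\varepsilon(f^{-1}Q(z,\varepsilon))}\ge1 .$$

**Proposition 1.** *Assume (Mix) and (Ret). For all $x\in U$, $z$, $n$ and $r\le\varepsilon$,*
$$\Big|\mathbb P_x(M_n\le-\log r)-\big(1-\mu_\varepsilon(B(z,r))\big)^n\Big|\le C(r/\varepsilon)^d.\tag{3.1}$$
*Moreover $\Delta(z,\varepsilon,n)\le C\kappa V^{-1/d}$ and $\int\kappa\,d\mu_\varepsilon\le C$. Consequently, for all $\delta,K>0$,*
$$\mu_\varepsilon\{z:\ \Delta(z,\varepsilon,n)>\delta\text{ for some $n$ with }V\ge K\}\le C\delta^{-1}K^{-1/d}.\tag{3.2}$$

*Proof:* Put $B=B(z,r)$, $p=\mu_\varepsilon(B)$ and
$$\delta_j=\sup_{x\in U}\ \sup_{0\le w\le1}\Big|\int_Bw\,d\big(P^j(x,\cdot)-\mu_\varepsilon\big)\Big|.$$
Integrating over the last noise and using (Ret) gives $P^j(x,B)\le C(r/\varepsilon)^d(\lambda^j+\varepsilon^\alpha)$. By stationarity, $p\le C(r/\varepsilon)^d\varepsilon^\alpha$. These two bounds control $\delta_j$ for $j\le T_\varepsilon$.

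For $j>T_\varepsilon$, we have $\delta_j\le C(r/\varepsilon)^d(C\varepsilon^\alpha)^{\lfloor(j-1)/T_\varepsilon\rfloor}$, because $P(\cdot,B)\le C(r/\varepsilon)^d$. Since $T_\varepsilon\varepsilon^\alpha$ is bounded,
$$\delta_*:=\sum_{j\ge1}\delta_j\le C(r/\varepsilon)^d.$$

We now use a recursion of the type found in [HSV]. Let $w_k(x)$ be the $\mathbb P_x$-probability of avoiding $B$ at times $1,\dots,k$, and let $\bar w_k=\int w_k\,d\mu_\varepsilon$. Decomposing according to the last visit,
$$1-w_k(x)=\sum_{j=1}^k\int_Bw_{k-j}\,dP^j(x,\cdot).$$
Hence $|w_k(x)-\bar w_k|\le\delta_*$. By stationarity, $\bar w_k-\bar w_{k+1}=\int_Bw_k\,d\mu_\varepsilon$, so $|\bar w_{k+1}-(1-p)\bar w_k|\le p\delta_*$. Iterating gives $|\bar w_n-(1-p)^n|\le\delta_*$, and (3.1) follows.

To bound $\Delta$, we may assume that $t=V^{1/d}/\kappa$ is large. With $\tau=e^{-y}$, the level $b_n+y/d$ corresponds to the radius $r$ given by
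$$(r/\varepsilon)^d=2^d\tau/(K_dV).\tag{3.3}$$
Suppose $\tau\le\log t$. Then $(r/\varepsilon)^d\le C/t$, and Lemma 1 gives $np=\tau\big(1+O(\tau^{1/d}/t)\big)$. Thus
$$|e^{-np}-e^{-\tau}|\le C\tau^{1+1/d}e^{-\tau/2}/t\le C/t.$$
Together with (3.1) and $|(1-p)^n-e^{-np}|\le Cp$, this bounds the error by $C/t$. For $\tau>\log t$, both distribution functions are at most $C/t$ by monotonicity.

Finally, $\int\kappa\,d\mu_\varepsilon\le(2\varepsilon)^{-d}\int\mu_\varepsilon(B(z,R\varepsilon))\,dz=K_d(R/2)^d$. Markov's inequality gives (3.2). $\square$

## 4. Hyperbolic attractors: additive noise

Let $f$ be a $C^2$ diffeomorphism and $\Lambda$ a topologically mixing uniformly hyperbolic attractor, with nontrivial splitting $E^s\oplus E^u$ and SRB measure $\mu$. We take $U$ to be a small trapping neighbourhood. We use these classical facts [B, KH, P, V].

- **(a)** The norms of $Df^k|_{E^s}$ and $Df^{-k}|_{E^u}$ are at most $C\lambda^k$. The projections $\pi^s,\pi^u$ are Hölder on $\Lambda$. There is a strictly invariant expanding cone field on $U$.
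- **(b)** On $U$ we have $\operatorname{dist}(f^kx,\Lambda)\le C\lambda^k\operatorname{dist}(x,\Lambda)$. Hence noisy orbits satisfy $\operatorname{dist}(x_k,\Lambda)\le C\lambda^k\operatorname{dist}(x_0,\Lambda)+C\varepsilon$. For small $\delta$, a $\delta$-pseudo-orbit lying within $\delta$ of $\Lambda$ is $C\delta$-shadowed by an orbit in $\Lambda$.
- **(c)** The measure $\mu$ is a Gibbs measure for the unstable Jacobian. In particular there is $N_0$ with $\mu(B(z,r))\ge cr^{N_0}$ for $z\in\Lambda$ and $r\le1$.
- **(d)** The estimate (2.3) holds [V, Section 4].

For $q\in\Lambda$, the past noise carried along the stable direction is the bounded random vector
$$\zeta_q=\sum_{j\ge1}Df^j(f^{-j}q)\,\pi^s_{f^{-j}q}\,\xi_j .$$

**Proposition 2.** *Conditions (Mix) and (Ret) hold. For every $z\in\Lambda$,*
$$\Big|\mu_\varepsilon(f^{-1}Q(z,\varepsilon))-\mathbb E\,\mu(Q(z-\varepsilon\zeta_z,\varepsilon))\Big|\le C\varepsilon^\alpha\mu(B(z,C\varepsilon)).\tag{4.1}$$
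*Both terms on the left lie between $c\mu(B(z,\varepsilon/2))$ and $C\mu(B(z,C\varepsilon))$. For all $r\ge\varepsilon$,*
$$\mu_\varepsilon(B(z,r))\le C\mu(B(z,Cr)),\qquad\mu(B(z,r))\le C\mu_\varepsilon(B(z,Cr)).\tag{4.2}$$

The proof uses a change of variables. Fix $p,q\in\Lambda$ and $\omega=(\xi_1,\dots,\xi_T)\in([-1,1]^d)^T$. Let $f_\omega^k$ be the composition of the first $k$ perturbed maps. Put
$$W_\omega(L)=\{x:\ |x-p|<L\varepsilon,\ |f^T_\omega x-q|<L\varepsilon\},$$
$$\eta^u=-\sum_{j=1}^TDf^{-j}(f^jp)\,\pi^u_{f^jp}\,\xi_j,\qquad\eta^s=\sum_{j=0}^{T-1}Df^j(f^{-j}q)\,\pi^s_{f^{-j}q}\,\xi_{T-j}.$$
We write $W_0(L)$ for the same set without noise.

**Lemma 2.** *There is $L_0$ with the following property. For each $L>L_0$ and all small $\varepsilon$, there is an injective $C^1$ map $H$ on $W_0(L)$ whose image contains $W_\omega(L-L_0)$, and*
$$Hy=y+\varepsilon\eta^u+O(\varepsilon^{1+\alpha}),\qquad f_\omega^T(Hy)=f^Ty+\varepsilon\eta^s+O(\varepsilon^{1+\alpha}),\qquad\log|\det DH|=O(T\varepsilon).$$
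*The constants may depend on $L$, but not on $T,\omega,p,q$.*

*Proof:* Let $y\in W_0(L)$ and $y_k=f^ky$. By (b) there is an orbit $(p_k)$ in $\Lambda$ with $|y_k-p_k|=O(\varepsilon)$. Write $A_k=Df(p_k)$, and $\pi^s_k,\pi^u_k$ for the projections at $p_k$. The linear problem
$$v_k=A_{k-1}v_{k-1}+g_k\quad(1\le k\le T),\qquad\pi_0^sv_0=e^s,\qquad\pi_T^uv_T=e^u$$
has the unique solution
$$v_k=Df^k(p_0)e^s+Df^{k-T}(p_T)e^u+\sum_{j\le k}Df^{k-j}(p_j)\pi^s_jg_j-\sum_{j>k}Df^{k-j}(p_j)\pi^u_jg_j.\tag{4.3}$$
By (a), $\max|v_k|\le C_0\max(|e^s|,|e^u|,|g_1|,\dots,|g_T|)$, where $C_0$ depends only on $f$. Set $L_0=3C_0\sqrt d$.

We seek an orbit $x_k=y_k+v_k$, driven by $\omega$, such that
$$\pi^s_pv_0=0,\qquad\pi^u_qv_T=0,\qquad\max|v_k|\le L_0\varepsilon.\tag{4.4}$$
This is the linear problem with
$$g_k=\varepsilon\xi_k+\big[f(y_{k-1}+v_{k-1})-f(y_{k-1})-A_{k-1}v_{k-1}\big],\qquad e^s=\pi_0^s\pi_p^uv_0,\qquad e^u=\pi^u_T\pi^s_qv_T.$$
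The bracket, $e^s$ and $e^u$ vanish at $v=0$. Their Lipschitz constants on the ball $\max|v_k|\le L_0\varepsilon$ are $O(\varepsilon^\alpha)$. The contraction principle gives a unique solution. It is within $O(\varepsilon^{1+\alpha})$ of (4.3) with $g=\varepsilon\xi$ and $e^s=e^u=0$, so it lies in the interior of the ball. Define $Hy=x_0$.

For $k=0$ or $k=T$, this leading term is $\varepsilon\eta^u$ or $\varepsilon\eta^s$, with $p_0,p_T$ in place of $p,q$. The replacement changes the $j$th term of either series by at most $C\min(\lambda^j,C^j\varepsilon^\alpha)$. Summing, and decreasing $\alpha$, proves the first two estimates.

The same argument, with the two orbits exchanged, shows that each $x\in W_\omega(L+L_0)$ determines a unique unperturbed orbit satisfying (4.4). Thus $H$ is injective and its image contains $W_\omega(L-L_0)$.

For the Jacobian, let $\Phi_\omega(x)=\big(\pi^s_p(x-p),\pi^u_q(f^T_\omega x-q)\big)$. Then (4.4) gives $\Phi_\omega\circ H=\Phi_0$. The derivative of $\Phi_\omega$ is block triangular, so
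$$|\det D\Phi_\omega(x)|=c_p\,\big|\det\big(\pi^u_qDf^T_\omega(x)|_{E^u_p}\big)\big|,$$
with $c_p>0$ depending only on $p$.

For $x=Hy$, the planes $Df^k_\omega(x)E^u_p$ and $Df^k(y)E^u_p$ lie in the unstable cones and coincide at $k=0$. The action of the derivative on such planes is a uniform contraction in an adapted metric, and $Df(x_k)-Df(y_k)=O(\varepsilon)$. The planes therefore stay $O(\varepsilon)$ apart. Each of the $T$ one-step Jacobians along them, and the Jacobian of the final projection, is nonzero and is the same for the two orbits up to a factor $1+O(\varepsilon)$.

By the inverse function theorem and uniqueness, $H=\Phi_\omega^{-1}\circ\Phi_0$ locally. This gives the regularity of $H$ and the last estimate. $\square$

*Proof of Proposition 2:* Let $N=N_0+d+1$ and $T=\lceil A|\log\varepsilon|\rceil$, with $A$ large. For $s\in[1/2,2]$ put
$$F_x(z,s)=\mathbb P_x\big(f(x_{2T-1})\in Q(z,s\varepsilon)\big).$$
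By (b), this vanishes unless $\operatorname{dist}(z,\Lambda)\le C_1\varepsilon$, for a constant $C_1\ge1$. For such $z$, choose a nearest point $q\in\Lambda$ and set $G(z,s)=\mathbb E\,\mu(Q(z-\varepsilon\zeta_q,s\varepsilon))$. For other $z$ set $G=0$.

*Step 1: a two-sided bound.* We claim that, with $\theta=C\varepsilon^\alpha$,
$$(1-\theta)G(z,s-\theta)-\varepsilon^N\le F_x(z,s)\le(1+\theta)G(z,s+\theta)+\varepsilon^N.\tag{4.5}$$

Condition on $w=f(x_{T-1})$, which is within $C\varepsilon$ of some $p\in\Lambda$, and on $\omega=(\xi_{T+1},\dots,\xi_{2T-1},0)$. The conditional probability in question is
$$I=(2\varepsilon)^{-d}\,m\big(Q(w,\varepsilon)\cap(f_\omega^T)^{-1}Q(z,s\varepsilon)\big).$$
Apply Lemma 2 with a fixed large $L$, and let $\delta=C\varepsilon^{1+\alpha}$ bound its two displacement errors.

For a cube $Q(o,l)$, choose $\delta^{-1}$-Lipschitz functions $\chi^\pm_{o,l}$ with
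$$\mathbf 1_{Q(o,l-2\delta)}\le\chi^-_{o,l}\le\mathbf 1_{Q(o,l-\delta)},\qquad\mathbf 1_{Q(o,l+\delta)}\le\chi^+_{o,l}\le\mathbf 1_{Q(o,l+2\delta)}.$$
Set $\rho^\pm=(2\varepsilon)^{-d}\chi^\pm_{w-\varepsilon\eta^u,\,\varepsilon}$ and $\phi^\pm=\chi^\pm_{z-\varepsilon\eta^s,\,s\varepsilon}$. The vectors $\eta^u,\eta^s$ do not depend on the integration variable. Changing variables by $H$ gives
$$e^{-CT\varepsilon}\int\rho^-\,\phi^-\circ f^T\,dm\ \le\ I\ \le\ e^{CT\varepsilon}\int\rho^+\,\phi^+\circ f^T\,dm.$$
We have $\int\rho^\pm dm=1+O(\varepsilon^\alpha)$ and $\|\rho^\pm\|_{\rm Lip}\|\phi^\pm\|_{\rm Lip}\le C\varepsilon^{-d-4}$. For large $A$, the error in (2.3) is thus at most $\varepsilon^N/2$.

Since the last entry of $\omega$ is zero, $\eta^s$ has the law of the series $\zeta_q$ truncated after $T-1$ terms. The remainder is $O(\varepsilon)$. Averaging over $w$ and $\omega$ proves (4.5).

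*Step 2: condition (Mix).* Using (4.5) twice,
$$F_x(z,1)\le(1+3\theta)F_{x'}(z,1+2\theta)+3\varepsilon^N.$$
The density of $x_{2T}$ is $(2\varepsilon)^{-d}F_x(\cdot,1)$, and $\int F_{x'}(z,s)\,dz=(2s\varepsilon)^d$. Subtracting $F_{x'}(z,1)$ and integrating the positive part gives
$$\|P^{2T}(x,\cdot)-P^{2T}(x',\cdot)\|\le(1+3\theta)(1+2\theta)^d-1+C\varepsilon^{N-d}\le C\varepsilon^\alpha.$$

*Step 3: the stationary measure.* Integrating in $x$ shows that (4.5) also holds for $F(z,s)=\mu_\varepsilon(f^{-1}Q(z,s\varepsilon))$. Since $\zeta_q$ is bounded, $G(z,s)\le\mu(B(z,C\varepsilon))$.

Also $\mathbb P(|\zeta_q|\le1/4)\ge c$, because it suffices that a fixed number of the first noises be small. Hence $G(z,s)\ge c\mu(B(z,\varepsilon/2))$ for $s\ge3/4$. For every $z$ we obtain
$$c\mu(B(z,\varepsilon/2))-\varepsilon^N\le(2\varepsilon)^dh_\varepsilon(z)\le2\mu(B(z,C\varepsilon))+\varepsilon^N.$$
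For $z\in\Lambda$, (c) absorbs the terms $\varepsilon^N$. Integrating over balls, with Fubini's theorem and (c), gives (4.2).

Finally, (4.5) implies
$$\frac{F(z,1-\theta)-\varepsilon^N}{1+\theta}\le G(z,1)\le\frac{F(z,1+\theta)+\varepsilon^N}{1-\theta}.$$
By Lemma 1 and (4.2), $F(z,1+\theta)-F(z,1-\theta)\le C\theta\,\mu(B(z,C\varepsilon))$. This proves (4.1).

*Step 4: condition (Ret).* Let $k\ge2$ and $j=\min(k-1,\lfloor c|\log\varepsilon|\rfloor)$. Condition on all noises except $\xi_{k-j}$. Then $x_{k-j}$ is uniform on a cube of side $2\varepsilon$, and $f(x_{k-1})$ is its image under $j$ translates of $f$.

Foliate the cube by parallel segments well inside the unstable cone. For small $c$, the images of a segment have diameter at most $\varepsilon^{1/2}$ during these $j$ steps. The difference between the images of two of its points therefore stays in the cone, and is expanded by at least $C^{-1}\lambda^{-j}$.

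So the part of each segment that lands in $Q(z,2\varepsilon)$ has diameter at most $C\varepsilon\lambda^j$. By Fubini's theorem, the probability is at most $C\lambda^j\le C(\lambda^k+\varepsilon^\alpha)$. The case $k=1$ is trivial. $\square$

We can now locate the threshold. Let $\kappa_*=\mu(B(z,C\varepsilon))/\mu(B(z,\varepsilon/2))$, with $C$ a fixed large constant. By (2.1), its mean with respect to $\mu$ is bounded independently of $\varepsilon$.

**Proposition 3.** *(i) For every $z\in\Lambda$ and every $n$,*
$$b_n=\frac1d\log\frac{nK_d\,\mathbb E\,\mu(Q(z-\varepsilon\zeta_z,\varepsilon))}{(2\varepsilon)^d}+O(\kappa_*\varepsilon^\alpha),\qquad\Delta(z,\varepsilon,n)\le\frac{C\kappa_*}{\big(n\mu(B(z,\varepsilon/2))\big)^{1/d}}.$$
*(ii) Suppose that, for some $\sigma<d$,*
$$\mu(B(z,tr))\le Ct^\sigma\mu(B(z,r))\qquad\text{for all }t\ge1,\ r>0.\tag{4.6}$$
*Then, for any sequence $\varepsilon_n\to0$,*
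$$\Delta(z,\varepsilon_n,n)\to0\quad\Longleftrightarrow\quad n\mu(B(z,\varepsilon_n))\to\infty.$$
*(iii) If $d=2$ and $|\det Df|<1$ on $\Lambda$, then (4.6) holds at every $z\in\Lambda$.*

*Proof:* Proposition 2 gives $\kappa\le C\kappa_*$ and $V\ge cn\mu(B(z,\varepsilon/2))$. Part (i) follows from (4.1) and Proposition 1.

Under (4.6), $\kappa_*$ is bounded and $V\asymp n\mu(B(z,\varepsilon))$. This gives sufficiency in (ii).

For necessity, suppose that $V\to V_\infty<\infty$ along a subsequence. Fix a large $\tau$, take $r\ge\varepsilon$ as in (3.3), and put $p=\mu_\varepsilon(B(z,r))$. By (4.2) and (4.6),
$$\limsup np\le L:=CV_\infty^{1-\sigma/d}\tau^{\sigma/d}.$$
If $V_\infty=0$, then $\mathbb P(M_n\le-\log r)\ge1-np\to1$, whereas the Gumbel law requires the limit $e^{-\tau}$.

If $V_\infty>0$, then (Ret) gives $n\ge c\varepsilon^{-\alpha}$, so $T_\varepsilon p\to0$. Divide $\{1,\dots,n\}$ into $J>L$ nearly equal blocks and remove the first $T_\varepsilon$ times of each. The probability of a visit at a removed time is at most $JT_\varepsilon p\to0$. By (Mix), each remaining block has no visit with probability at least $1-L/J-o(1)$, conditionally on the previous ones. Letting $n\to\infty$ and then $J\to\infty$,
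$$\liminf\mathbb P(M_n\le-\log r)\ge e^{-L}.$$
For large $\tau$ this exceeds $e^{-\tau}$, since $\sigma<d$.

For (iii), let $r\le1$ and choose $k,l$ with $\|Df^k|_{E^s(f^{-k}z)}\|\asymp r\asymp\|Df^l|_{E^u(z)}\|^{-1}$. Both bundles are one-dimensional. By bounded distortion, $B(z,r)\cap\Lambda$ lies between two dynamical balls with time intervals $[-k,l]$, up to bounded changes of $k$ and $l$. The Gibbs property gives
$$\mu(B(z,r))\asymp\frac{r}{\|Df^k|_{E^u(f^{-k}z)}\|}\asymp r^2|\det Df^{-k}(z)|.$$
For $tr\le1$, replacing $r$ by $tr$ decreases $k$ by at least $c\log t-C$. Since $|\det Df|\le e^{-c}$ on $\Lambda$, the measure is multiplied by at most $Ct^{2-c'}$ for some $c'\in(0,1)$. The case $tr>1$ follows by comparison with radius one. $\square$

## 5. Lozi map: additive noise

Let $f(u,v)=(1+v-a|u|,\,bu)$, with
$$0<b<\min\{a-\sqrt2,\ 4-2a\}.$$
This map has an attractor $\Lambda$ in a trapping region [M], and an SRB measure $\mu$ satisfying (2.3). The latter is Proposition 3.1 of [W], based on [BG]. It is stated there for $C^1$ functions and extends to Lipschitz functions by approximation.

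**Proposition 4.** *For a small trapping neighbourhood $U$ of $\Lambda$, conditions (Mix) and (Ret) hold, and so do all the conclusions of Proposition 1. Moreover, $\mu_\varepsilon$ and $\mu$ have a coupling in which the two points are within $C\varepsilon$, with probability at least $1-C\varepsilon^\alpha$.*

*Proof: Step 1: the singular line.* We adapt the growth argument for segments in [M]. Let $S=\{u=0\}$. The only point of $S$ mapped into $S$ is $(0,-1)$.

Orbits in $\Lambda$ satisfy $a|u_k|=1+bu_{k-1}-u_{k+1}$, so $|u|\le(a-1-b)^{-1}$ on $\Lambda$. Our assumptions give $b<(4-2\sqrt2)/3<\sqrt2-1<a-1-b$. Hence $|v|<1$ on $\Lambda$, and we may choose $U$ with $(0,-1)\notin\overline U$. For small $\varepsilon$, a sufficiently short segment in $U$ is then cut by $S$ at most once in two noisy steps.

Put $\beta=(a+\sqrt{a^2-4b})/2>\sqrt2$. Slopes of modulus at most $b/\beta$ are preserved by both branches of $f$. The width (horizontal length) of a segment with such a slope is multiplied by at least $\beta$.

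Fix all noises after the first. The law of $x_k$ is a mixture of uniform probabilities on such segments. Let $Z_k$ be the mean of their inverse widths, so that $Z_1=1/(2\varepsilon)$. After $j$ steps, each piece of a segment contributes at most $\beta^{-j}$ times what the segment contributed. In two steps, short segments have at most two pieces, and the others at most four. Thus
$$Z_{k+1}\le2Z_k,\qquad Z_{k+2}\le2\beta^{-2}Z_k+C.$$
Writing $x_k=(u_k,v_k)$, we get for every interval $I$
$$\mathbb P_x(u_k\in I)\le C|I|\,(1+\lambda^k/\varepsilon).\tag{5.1}$$
This implies (Ret).

*Step 2: shadowing.* Let $T=\lceil A|\log\varepsilon|\rceil$ with $A$ large. Let $\ell=\lfloor c|\log\varepsilon|\rfloor$, where $\Gamma^\ell\le\varepsilon^{-1/4}$ for a Lipschitz constant $\Gamma\ge2$ of $f$. Start the chain from $x$ at time $-T$, and put $w=f(x_{-1})$ and $\omega=(\xi_1,\dots,\xi_T)$. By (5.1), the event
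$$\mathcal G=\{|u_k|>\varepsilon^{1/2}\text{ for }0\le k\le T\}$$
has probability at least $1-CT\varepsilon^{1/2}$.

Given signs $s_0,\dots,s_{T-1}$, consider the linear problem
$$e_{k+1}=-as_ke_k+e'_k+\varepsilon\xi^{(1)}_{k+1},\qquad e'_{k+1}=be_k+\varepsilon\xi^{(2)}_{k+1},\qquad e'_0=e_T=0.$$
Eliminate $e'_k$ and solve the first equation for $e_k$. The result is a fixed point equation for a nearest neighbour operator of sup norm at most $(1+b)/a<1$. The Neumann series gives a unique solution, of size $O(\varepsilon)$. Truncating the series after $\ell$ terms,
$$(e_0,e_0')=\varepsilon\eta^-+O(\varepsilon^{1+\alpha}),\qquad(e_T,e'_T)=\varepsilon\eta^++O(\varepsilon^{1+\alpha}).$$
The vectors $\eta^-$ and $\eta^+$ are bounded. They depend only on $\omega$ and on the first, respectively last, $\ell$ signs.

On $\mathcal G$, take $s_k=\operatorname{sign}u_k$. The points $y_k=x_k-(e_k,e'_k)$ have the same signs, so they form an orbit of $f$. For fixed $(w,\omega)$, the map $x_0\mapsto y_0$ is a translation on each set of constant signs. It is injective, because $y_0$ determines the signs.

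For $k<\ell$ we have $|x_k-f^kw|\le C\varepsilon^{3/4}$, so the first $\ell$ signs are determined by $w$. Hence $y_0$ lies in a cube of half-side $\varepsilon+C\varepsilon^{1+\alpha}$ determined by $(w,\omega)$. Its conditional law, restricted to $\mathcal G$, is therefore at most $(1+C\varepsilon^\alpha)\rho\,m$. Here $\rho$ is a probability density supported in $U$, depending on $(w,\omega)$, with $\|\rho\|_{\rm Lip}\le\varepsilon^{-4}$.

*Step 3: coupling.* We work conditionally on $(w,\omega)$. By Step 2 there is a variable $\tilde y$ with density $\rho$ that equals $y_0$, outside an event of total probability $C\varepsilon^\alpha$.

For large $A$, (2.3) and Kantorovich duality provide a variable $y^*$ with conditional law $\mu$ such that $\mathbb E|f^{T-\ell}\tilde y-y^*|\le\varepsilon^3$. In particular $y^*$ is independent of $\omega$.

Outside an event of probability $C\varepsilon^\alpha$, we then have $|y_{T-\ell+i}-f^iy^*|\le\varepsilon^{7/4}$ for $0\le i\le\ell$. The last $\ell$ signs are those of the orbit of $y^*$, and
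$$x_T=f^\ell y^*+\varepsilon\eta^+(y^*,\omega)+O(\varepsilon^{1+\alpha}).\tag{5.2}$$
The law of $f^\ell y^*+\varepsilon\eta^+(y^*,\omega)$ does not depend on $x$. Two chains can thus be coupled to be within $C\varepsilon^{1+\alpha}$ at time $T$, with probability at least $1-C\varepsilon^\alpha$.

At the next step their noise cubes overlap in a proportion at least $1-C\varepsilon^\alpha$. This proves (Mix). Taking $x$ with law $\mu_\varepsilon$ in (5.2) gives the stated coupling. $\square$

## 6. The dimension and the plateau

Write $D=\lim_{r\to0}\log\mu(B(z,r))/\log r$ when this limit exists. For hyperbolic attractors it exists, and equals the Hausdorff dimension of $\mu$, almost everywhere [BPS]. For maps with singularities, see [ST].

**Proposition 5.** *Let $\varepsilon=n^{-\gamma}$ with $\gamma>0$. Consider either of the following cases.*

1. *The setting of Section 4, with $z\in\Lambda$ any point where $D$ exists.*
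2. *The setting of Section 5, where $\mu$ has local dimension $D$ almost everywhere, and $z$ is drawn from $\mu_\varepsilon$ independently of the orbit.*

*Then, in probability,*
$$\frac{M_n}{\log n}\longrightarrow\begin{cases}\dfrac{1+\gamma(d-D)}{d}&\text{if }\gamma D<1,\\[2mm]\dfrac1D&\text{if }\gamma D>1.\end{cases}$$
*If $\gamma D<1$, then $\Delta\to0$ in probability. If $\gamma D>1$ and $D<d$, then $M_n-b_n\to-\infty$ in probability.*

*Proof:* We claim that, for $r=n^{-\gamma'}$ with $0<\gamma'<\gamma$,
$$\mu_\varepsilon(B(z,r))=r^{D+o(1)},\qquad h_\varepsilon(z)=\varepsilon^{D-d+o(1)},\qquad\kappa=\varepsilon^{o(1)}.\tag{6.1}$$
In case 1 this follows from Proposition 2.

In case 2, let $r\ge\varepsilon$ tend to zero and fix $\delta>0$. Let $E$ be the set of $y$ with $\mu(B(y,r))\ge r^{D+\delta}$ and $\mu(B(y,C'r))\le r^{D-\delta}$, where $C'$ is large. Then $\mu(E)\to1$.

By Proposition 4, the $Cr$-neighbourhood of $E$ has $\mu_\varepsilon$-measure tending to one. It is covered by $Cr^{-D-\delta}$ sets of diameter less than $r$. So $\mu_\varepsilon(B(z,r))\ge r^{D+2\delta}$ with probability tending to one.

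Conversely, the set $E'=\{z:\mu_\varepsilon(B(z,r))\ge r^{D-2\delta}\}$ is covered by at most $r^{-D+2\delta}$ balls of radius $2r$. Its $Cr$-neighbourhood meets $E$ in $\mu$-measure at most $r^\delta$. The coupling then gives $\mu_\varepsilon(E')\to0$.

This proves the first relation in (6.1), also for $r=R\varepsilon$. The other two follow since $\kappa\ge1$ has bounded mean.

By (6.1), $V=n^{1-\gamma D+o(1)}$ and $b_n/\log n\to(1+\gamma(d-D))/d$. If $\gamma D<1$, Proposition 1 concludes the proof.

If $\gamma D>1$, put $r_\pm=n^{-(1\pm\delta)/D}$, with $\delta$ so small that $r_\pm\gg\varepsilon$. Then $n\mu_\varepsilon(B(z,r_+))\to0$, so this ball is missed with probability tending to one.

Choose a fixed $j$ with $(C\varepsilon^\alpha)^j\le n^{-2}$. At each multiple of $jT_\varepsilon$, the chain lies in $B(z,r_-)$ with probability at least $n^{-1+\delta+o(1)}$, conditionally on the previous such times. There are at least $cn/\log n$ of these times, so the ball is visited with probability tending to one. Hence $M_n/\log n\to1/D$.

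The limit of $b_n/\log n$ exceeds $1/D$ by $(d-D)(\gamma D-1)/(dD)$, which gives the last claim. $\square$

**Remark.** When $\gamma D<1$, the quantity $d+\big(1-dM_n/\log n\big)/\gamma$ is a consistent estimator of $D$. It uses a single maximum of a single orbit with additive noise.

## 7. Hénon and Lozi maps: observational noise

No hyperbolicity is needed for the noise of Section 2.2. Let $f$ be a measurable map of a compact set $X\subset\mathbb R^d$, preserving $\mu$. Assume that $\mu$ has positive lower local dimension almost everywhere. Assume also that, for Lipschitz $\phi,\psi$,
$$\Big|\int\phi\,\psi\circ f^k\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le C\lambda^k\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.\tag{7.1}$$
Both assumptions hold for the SRB measures of the Hénon maps of [BY]; for the dimension, see [Y]. For the Lozi maps of Section 5, (7.1) is in [BG, W]. Positivity of their dimension follows from (5.1) and $\mu_\varepsilon\to\mu$.

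**Proposition 6.** *For every $\delta>0$,*
$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\ \mu\big\{z:\ \Delta(z,\varepsilon,n)>\delta\text{ for some $n$ with }n\mu(B(z,\varepsilon))\ge K\big\}=0.$$

*Proof:* Choose $T=\lceil A|\log\varepsilon|\rceil$ with $\lambda^T\le\varepsilon^{d+3}$, and put
$$E_\varepsilon=\{x:\ |f^kx-x|\le2\varepsilon\text{ for some }1\le k\le T\}.$$
We first show that $\mu(E_\varepsilon)\to0$, by an argument in the spirit of [S].

The sets $X_j=\{x:\mu(B(x,r))\le r^{1/j}\text{ for all }r\le1/j\}$ exhaust $X$ up to a null set. Put $r_k=e^{-\nu k}$, with $\nu A<1$ and $e^{(d+2)\nu}\lambda<1$. Cover $X_j$ by the $O(r_k^{-d})$ grid cubes of side $r_k$ that meet it. Applying (7.1) to Lipschitz cutoffs of slightly larger cubes gives, for large $k$,
$$\mu\{x\in X_j:|f^kx-x|\le r_k\}\le Cr_k^{1/j}+Cr_k^{-d-2}\lambda^k.$$
This is summable, so almost every $x$ satisfies $|f^kx-x|>r_k$ for all large $k$. Periodic points form a null set, because $\mu$ is mixing and has no atoms. Since $r_T/\varepsilon\to\infty$, we obtain $\mu(E_\varepsilon)\to0$.

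Let $\phi(x)=g((z-x)/\varepsilon)$. We apply (2.1) to $X$ and to $E_\varepsilon$, and use the elementary bound $\mu\{z:\mu(B(z,c\varepsilon))<C\varepsilon^{d+1}\}=O(\varepsilon)$. Outside a set of $z$ of arbitrarily small measure, for small $\varepsilon$, this gives
$$\mu(B(z,2\varepsilon))\le\kappa_0\,\mu(\phi),\qquad\eta:=\frac{\mu(\phi\mathbf 1_{E_\varepsilon})}{\mu(\phi)}=o(1),\qquad\mu(\phi)\ge\varepsilon^{d+1}.$$
Here $\kappa_0$ is independent of $\varepsilon$, and the $o(1)$ is uniform in $z$. Put $V=n\mu(\phi)\ge K/\kappa_0$.

Let $\phi'=\phi\mathbf 1_{X\setminus E_\varepsilon}$ and $\Sigma'=\sum_{k=1}^n\phi'\circ f^k$. We have $\phi'\cdot\phi'\circ f^k=0$ for $1\le k\le T$. For larger lags, we bound $\phi'$ by $\phi$ and use (7.1). Thus
$$\mathbb E\,\Sigma'^2\le CV+V^2+Cn\varepsilon^{-2}\lambda^T\le V^2+CV.$$
Since $\mathbb E\,\Sigma'=(1-\eta)V$, it follows that
$$\mathbb E\,\Big|\frac1V\sum_{k=1}^n\phi\circ f^k-1\Big|\le\eta+\sqrt{2\eta+C/V}.\tag{7.2}$$

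Fix $\tau=e^{-y}$. The corresponding radius satisfies $K_d(r/\varepsilon)^d=\tau/V$. Given $x$, the exceedances are independent. Since $g$ is Lipschitz, their probabilities for large $V$ are
$$q_k=\frac\tau V\Big(\phi(f^kx)+O(r/\varepsilon)\,\mathbf 1_{B(z,2\varepsilon)}(f^kx)\Big).$$
As $\varepsilon\to0$ and then $K\to\infty$, we have $\max q_k\to0$, and $\sum q_k\to\tau$ in $L^1$ by (7.2). Both limits are uniform over the retained $z$ and $n$. Therefore
$$\mathbb P\big(d(M_n-b_n)\le y\big)=\mathbb E\prod_{k=1}^n(1-q_k)\longrightarrow e^{-\tau}.$$
Monotonicity makes the convergence uniform in $y$. $\square$

**Remark.** The exponent of this threshold is also optimal. Let $z$ have local dimension $D<d$, and let $\varepsilon=n^{-\gamma}$ with $\gamma D>1$. Then $h_\varepsilon(z)=\varepsilon^{D-d+o(1)}$, and the level $b_n+y/d$ corresponds to a radius $r\gg\varepsilon$. The probability of an exceedance up to time $n$ is at most
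$$n\mu(B(z,2r))=n^{-(d-D)(\gamma D-1)/d+o(1)}\to0.$$
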